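\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{booktabs,array,enumitem}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cT}{\mathcal T}
\newcommand{\W}{\mathsf W}
\newcommand{\eqd}{\stackrel{d}{=}}
\DeclareMathOperator{\wgt}{wgt}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Non-trivial dynamics on the directed landscape]
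{A short proof of non-trivial dynamics\\ on the directed landscape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Bhatia recently showed that Brownian last passage percolation, run under
Ornstein--Uhlenbeck dynamics on the time scale $n^{-1/3}$, has subsequential
limits that are non-constant, continuous, stationary and reversible evolutions
of the directed landscape. We give a short proof of this theorem and of the
geodesic overlap estimate behind it, with a polynomial rate for the latter.
Instead of decomposing the geodesics into excursions, we update the noise one
dyadic block of rows at a time. Convexity in the drifts of the rows forces the
geodesics before and after an update to be almost parallel, and almost parallel
geodesics are unlikely to stay disjoint. The only integrable inputs to the
overlap estimate are classical facts about a single GUE matrix.
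\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In last passage percolation (LPP), a random environment gives a weight to each
directed path, and one studies the heaviest paths, called geodesics. Planar
models of this kind are expected to obey Kardar--Parisi--Zhang scaling: a
geodesic of length $n$ has weight fluctuations of order $n^{1/3}$ and wanders a
distance of order $n^{2/3}$. For Brownian LPP, Dauvergne, Ortmann and Vir\'ag
\cite{DOV22} proved that the rescaled passage values converge jointly in their
endpoints. Their limit is the directed landscape.

The Brownian environment has a natural stationary evolution, the
Ornstein--Uhlenbeck (OU) dynamics. Bhatia \cite{Bha26a} proved that this
evolution survives in the scaling limit. When dynamical time is measured in
units of $n^{-1/3}$, the passage-time fields are tight, and no subsequential
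limit is frozen in time. The hard part is to show that the geodesics at times
$0$ and $an^{-1/3}$ share most of their length when $a$ is a small constant.

The purpose of this paper is to give a much shorter proof of both results. It
needs no excursion decomposition, no estimate on near-maximisers, and no control
of passage values uniformly over the random endpoints of excursions.

\subsection{Stability and chaos in dynamical LPP}\label{sec:background}

Chatterjee \cite{Cha14} showed that, in Gaussian optimisation problems, the
covariance of the optimal values at two times is governed by the overlap of the
optimisers. Ganguly and Hammond \cite{GH24}, using their static estimates in
\cite{GH23}, located the transition from large to small overlap in Brownian LPP
at time $n^{-1/3+o(1)}$. Related results for lattice models are in
\cite{ADS24,AHT26}. To obtain a non-trivial limit one has to remove the $o(1)$
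on the stable side, and this was done in \cite{Bha26a}. We know of no other
proof.

That proof sorts the excursions of one geodesic from the other into three
classes. Short excursions are handled by adapting \cite[Sections 8 and 10]{GH24}.
Long wide excursions require passage-time stability for all relevant endpoints
at all scales, which is derived from \cite{Bha26b} and the moduli of continuity
in \cite{DOV22,GH23}. They also require the twin-peak estimate
\cite[Proposition 82]{Bha25}, which rests on Brownian Gibbs comparisons. Long
slender excursions are excluded by a strengthening of
\cite[Theorem 1.10]{GH23}. In our argument the first two cases do not arise, and
a simpler form of the third is proved directly.

\subsection{The model}\label{sec:model}

Let $(B_m^t(x))_{m\in\ZZ,\,t,x\in\RR}$ be the continuous centred Gaussian field
with
\[
 \EE\bigl[B_m^s(x)B_{m'}^t(y)\bigr]
 =\mathbf 1_{\{m=m'\}}\,e^{-|t-s|}\,\frac{|x|+|y|-|x-y|}{2}.
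\]
We call $m$ the row and $t$ the dynamical time. The rows evolve independently,
and each $B_m^t$ is a two-sided standard Brownian motion.

A \emph{block} is a set $I=\{i+1,\ldots,k\}$ of consecutive rows. A
\emph{crossing} of $I$ is a list $\pi(i)\le\pi(i+1)\le\cdots\le\pi(k)$ of real
numbers. It starts at $\pi(i)$ and ends at $\pi(k)$, and we also call it a
\emph{staircase} from $(\pi(i),i+1)$ to $(\pi(k),k)$. We identify $\pi$ with the
union of the closed segments $[\pi(m-1),\pi(m)]\times\{m\}$, $m\in I$. Weights
and passage values are defined by
\[
 \wgt^t(\pi)=\sum_{m\in I}\bigl(B_m^t(\pi(m))-B_m^t(\pi(m-1))\bigr),
 \qquad T_u^{v,t}=\max_{\pi:u\to v}\wgt^t(\pi).
\]
For fixed $u,v,t$, the maximiser is almost surely unique
\cite[Lemma B.1]{Ham19}. When $u=\mathbf 0=(0,0)$ and $v=\mathbf n=(n,n)$, we
denote it by $\Gamma^t$ and its weight by $T^t$. Thus $\Gamma^t$ crosses the
block $\{0,\ldots,n\}$, with $\Gamma^t(-1)=0$ and $\Gamma^t(n)=n$. The
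\emph{overlap} $O_n(t)\in[0,n]$ is the total length of $\Gamma^0\cap\Gamma^t$.

\subsection{The limiting dynamics}

Let $\RR^4_\uparrow=\{(x,r;y,s)\in\RR^4:r<s\}$ and
$p_n(x,r)=(nr+2n^{2/3}x,nr)$. For $r,s\in n^{-1}\ZZ$, put
\[
 \widehat\cL_n^\tau(x,r;y,s)
 =n^{-1/3}\Bigl(T_{p_n(x,r)}^{p_n(y,s),\,\tau n^{-1/3}}
       -2n(s-r)-2n^{2/3}(y-x)\Bigr),
\]
and interpolate linearly in each of $r$ and $s$. This defines a continuous field
on any given compact subset of $\RR\times\RR^4_\uparrow$ once $n$ is large. By
\cite[Theorems 1.5 and 11.1]{DOV22} and Brownian scaling, for each fixed $\tau$,
\begin{equation}\label{eq:static}
 \widehat\cL_n^\tau\ \text{ converges in law to the directed landscape,
 uniformly on compact sets.}
\end{equation}
The following is \cite[Theorem 1]{Bha26a}, with a sharper lower bound.

\begin{theorem}[Non-trivial subsequential limits]\label{thm:dynamics}
The fields $(\tau,z)\mapsto\widehat\cL_n^\tau(z)$ are tight for uniform
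convergence on compact subsets of $\RR\times\RR^4_\uparrow$. Let
$(\cL^\tau)_{\tau\in\RR}$ be any subsequential limit. It is continuous, its law
is invariant under translations of $\tau$ and under $\tau\mapsto-\tau$, and each
$\cL^\tau$ is a directed landscape. There is an absolute constant $C$ such that,
for $\tau\in\RR$ and $0<h\le1$,
\begin{equation}\label{eq:increment}
 2h\bigl(1-Ch^{1/60}\bigr)\le
 \EE\Bigl[\bigl(\cL^{\tau+h}(0,0;0,1)-\cL^\tau(0,0;0,1)\bigr)^2\Bigr]\le2h.
\end{equation}
Hence this expectation lies in $[h,2h]$ for all $h$ below an absolute constant,
and $\tau\mapsto\cL^\tau$ is not almost surely constant.
\end{theorem}

\subsection{Overlap on the critical scale}

The lower bound in \eqref{eq:increment} comes from the next estimate.

\begin{theorem}[Overlap with a polynomial rate]\label{thm:overlap}
There is an absolute constant $C$ such that, for every $a\in(0,1]$,
\[
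 \limsup_{n\to\infty}\Bigl(1-\frac{\EE O_n(an^{-1/3})}{n}\Bigr)\le Ca^{1/60}.
\]
\end{theorem}

By Markov's inequality,
$\lim_{a\downarrow0}\limsup_n\PP(O_n(an^{-1/3})<\kappa_*n)=0$ for every
$\kappa_*\in(0,1)$, which is \cite[Theorem 2]{Bha26a}. We have not tried to
optimise the exponent $1/60$.

\subsection{Outline of the proof}\label{sec:outline}

Fix $t=an^{-1/3}$, and write $B=B^0$ and $\Gamma=\Gamma^0$. For a set $J$ of
rows, let $B^J$ be the environment that equals $B^t$ on the rows in $J$ and $B^0$
on all other rows. Let $\Gamma^J$ be its geodesic from $\mathbf 0$ to
$\mathbf n$. For a length scale $\ell$, put
\[
 \tau_\ell=t\ell^{1/3}=a(\ell/n)^{1/3}.
\]
There are three steps in the proof of Theorem~\ref{thm:overlap}.

\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item \emph{Update one block at a time (Section~\ref{sec:assembly}).}
To compare $\Gamma^0(m)$ with $\Gamma^t(m)$, cut the rows into dyadic blocks
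around $m$ and update these in turn. By the triangle inequality, it is enough to
study a single block $J$ of $\ell$ rows, separated from $m$ by a buffer $I$ of
$\ell$ rows. The environment on the side of $J$ containing $m$ has not changed.
So if $\Gamma$ and $\Gamma^J$ meet anywhere in $I$, they agree at $m$; see
Figure~\ref{fig:buffer}.

\item \emph{The two geodesics are almost parallel
(Section~\ref{sec:stability}).}
The length that a geodesic spends in a set $S$ of rows is the derivative of the
passage value with respect to a drift $\eta$ added to these rows. The passage
value is convex in $\eta$, its mean second difference is $O(\eta^2|S|)$, and
updating $J$ changes it by $O(\sqrt{t|J|})$. Its derivative therefore changes by
$O(|S|^{1/2}(t|J|)^{1/4})$. For $|S|,|J|\le\ell$ this is
$O(\tau_\ell^{1/4}\ell^{2/3})$, a small fraction of the transversal scale.

\item \emph{Almost parallel geodesics meet (Section~\ref{sec:meeting}).}
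The Tracy--Widom law has negative mean, so a path that closely follows a
prescribed curve has unusually low weight. By Harris' inequality, the same holds
for a path that avoids $\Gamma$ and follows a translate of $\Gamma$. But
$\Gamma^J$ is a geodesic, and its weight in a typical buffer is not unusually
low.
\end{enumerate}

On average over $m$, a block at scale $\ell$ thus moves $\Gamma(m)$ with
probability $O(\tau_\ell^{1/15})$. These bounds sum to $O(a^{1/15})$ over dyadic
$\ell\le n$. The small block containing $m$ is handled by the same two estimates.

\begin{figure}[tbp]
\centering
\begin{tikzpicture}[x=1cm,y=.7cm,font=\small]
 \foreach \s in {0,6.5}{
  \begin{scope}[xshift=\s cm]
   \fill[black!10] (0,3) rectangle (4,5);
   \draw[black!50,dashed] (0,1)--(4,1);
   \node[left] at (0,1) {$m$};
   \node[left] at (0,2) {$I$};
   \node[left] at (0,4) {$J$};
   \draw[blue!70!black,line width=1.1pt]
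    (1.6,0)--(1.4,1)--(1.9,1.7)--(1.3,2.4)--(1.7,3)--(1.2,4)--(1.6,5)--(1.9,5.8);
   \node[blue!70!black,left] at (1.2,4) {$\Gamma$};
  \end{scope}}
 \draw[orange!85!black,line width=1.1pt]
  (1.3,2.4)--(2,3)--(1.7,4)--(2,5)--(1.9,5.8);
 \node[orange!85!black,right] at (1.8,4) {$\Gamma^J$};
 \fill (1.3,2.4) circle (2pt);
 \node at (2,-.7) {(a) The geodesics meet in $I$.};
 \begin{scope}[xshift=6.5cm]
  \draw[orange!85!black,line width=1.1pt]
   (1.6,0)--(2,1)--(2.55,1.7)--(1.88,2.4)--(2.33,3)--(1.8,4)--(2.2,5)--(1.9,5.8);
  \node[orange!85!black,right] at (1.9,4) {$\Gamma^J$};
  \node at (2,-.7) {(b) They run parallel through $I$.};
 \end{scope}
\end{tikzpicture}
\caption{Updating only the shaded block, drawn in transverse coordinates. In (a)
the update has no effect at row $m$. Step (2) shows that the alternative
typically looks like (b), and step (3) shows that (b) is rare.}
\label{fig:buffer}
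\end{figure}

Several ingredients come from earlier work. The deduction of
\eqref{eq:increment} from an overlap bound is that of \cite{Bha26a}, as is the
idea of summing over scales using the geometric decay of $\tau_\ell$. The
mechanism in step (3) is the one used against slender excursions in
\cite{GH23,GH24,Bha26a}. For the weight penalty of a thin tube, see also
\cite{BGHH22}; for the correlation inequality given a geodesic, see \cite{BSS19}
and \cite[Lemma 9.6]{GH24}. Bounding interval-to-interval passage values by
extending paths to fixed endpoints is a device from \cite{BSS14}. Locating a
geodesic by varying a linear parameter is familiar from stationary models
\cite{CG06,BCS06}, and step (1) is a replacement argument in the style of
Lindeberg. What we add is the use of this replacement for the overlap problem,
together with the estimate in step (2) that makes it effective.

\subsection{Notation and scales}

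Constants $c,C>0$ are absolute unless stated otherwise, and their values may
vary between occurrences. We write $N=n+1$ for the number of rows crossed by
$\Gamma$. For a staircase $\pi$ and a set $S$ of its rows, let
\[
 \len_S(\pi)=\sum_{m\in S}\bigl(\pi(m)-\pi(m-1)\bigr).
\]
The part of $\pi$ that crosses a block $I$ is denoted by $\pi_I$. The
\emph{centred weight} of a crossing $\pi$ of $I$ is
\[
 \W(\pi)=\wgt^0(\pi)-\len_I(\pi)-|I|.
\]
It is additive under concatenation.

\medskip
\noindent\textbf{Organisation.}
Section~\ref{sec:limit} deduces Theorem~\ref{thm:dynamics} from
Theorem~\ref{thm:overlap}. Section~\ref{sec:stability} carries out step (2).
Section~\ref{sec:assembly} states the outcome of step (3) and proves
Theorem~\ref{thm:overlap}, and Section~\ref{sec:meeting} supplies the two
postponed proofs. Appendix~\ref{app:inputs} lists the external results used.

\section{From overlap to non-trivial limits}\label{sec:limit}

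\subsection{Lipschitz functionals under the dynamics}

Call a measurable functional $F$ of the environment \emph{$\Lambda$-Lipschitz} if
\[
 |F(B+g)-F(B)|\le\Lambda\|g'\|_{L^2(\RR\times\ZZ)}
\]
for all Cameron--Martin shifts $g$. It then has a Malliavin gradient
$\nabla F\in L^2(\RR\times\ZZ)$ with norm $|\nabla F|\le\Lambda$. We write
$\nabla_JF$ for the restriction of $\nabla F$ to the rows in $J$. A passage value
of horizontal length $s$ is a maximum of $\sqrt s$-Lipschitz linear functionals.
It is therefore $\sqrt s$-Lipschitz, and its gradient is the indicator function
of the unique geodesic.

The next lemma is standard. Part (i) is the Maurey--Pisier rotation argument
\cite{Pis86}, which was applied to passage values in \cite[Theorem 5]{Bha26b}.
Part (ii) is the covariance formula used in \cite{Cha14,GH24}.

\begin{lemma}[OU increments]\label{lem:ou}
Let $F$ be Lipschitz, let $t\ge0$, and let $J$ be a set of rows. Then
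\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item $\EE|F(B^J)-F(B)|^p\le Ct^{p/2}\,\EE|\nabla_JF|^p$ for $p\in\{2,4\}$;
\item $\EE\bigl(F(B^t)-F(B^0)\bigr)^2
 =2\int_0^te^{-s}\,\EE\langle\nabla F(B^0),\nabla F(B^s)\rangle\,ds$.
\end{enumerate}
\end{lemma}

\begin{proof}
By approximation, we may take $F$ to be a smooth function of finitely many
Gaussian coordinates. Let $B'$ be an independent copy of $B$. Let $B_{(\alpha)}$
equal $B\cos\alpha+B'\sin\alpha$ on $J$ and $B$ elsewhere. Then
$(B,B^J)\eqd(B_{(0)},B_{(\alpha_t)})$, where
$\alpha_t=\arccos(e^{-t})\le\sqrt{2t}$. The derivative of $B_{(\alpha)}$ in
$\alpha$ is a standard environment on $J$, independent of $B_{(\alpha)}$. So,
given $B_{(\alpha)}$, the derivative of $F(B_{(\alpha)})$ is a centred Gaussian
with variance $|\nabla_JF(B_{(\alpha)})|^2$. Minkowski's inequality gives (i).
For (ii), the OU semigroup $P_s$ satisfies
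\[
 \frac{d}{ds}\EE[F\,P_sF]=-\EE\langle\nabla F,\nabla P_sF\rangle
 =-e^{-s}\,\EE\langle\nabla F,P_s\nabla F\rangle,
\]
and we integrate over $[0,t]$.
\end{proof}

\subsection{Tightness, marginals and symmetries}

The modulus of continuity in the endpoints is itself a Lipschitz functional. For
this reason \eqref{eq:static} is the only static information we need here.

\begin{proof}[Proof of Theorem~\ref{thm:dynamics}, except for \eqref{eq:increment}]
Fix a compact box $K\subset\RR^4_\uparrow$ and a compact interval
$\cT\subset\RR$. Constants in this proof may depend on them. For $z\in K$ and
large $n$, the value $\widehat\cL_n^\tau(z)$ is a $Cn^{1/6}$-Lipschitz functional
of $B^{\tau n^{-1/3}}$. The same is then true, uniformly in $\delta>0$, of
\[
 \omega_{n,\delta}(\tau)
 =\max\bigl\{|\widehat\cL_n^\tau(z)-\widehat\cL_n^\tau(z')|:
        z,z'\in K,\ |z-z'|\le\delta\bigr\}.
\]
If $Y(\tau)$ is any one of these continuous processes, then
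Lemma~\ref{lem:ou}(i) with $J=\ZZ$ gives
\begin{equation}\label{eq:fourth}
 \EE|Y(\tau)-Y(\sigma)|^4\le C|\tau-\sigma|^2.
\end{equation}
Let $\osc_h(Y)$ be the maximum of $|Y(\tau)-Y(\sigma)|$ over $\tau,\sigma\in\cT$
with $|\tau-\sigma|\le h$. Kolmogorov's continuity estimate turns
\eqref{eq:fourth} into $\EE\osc_h(Y)\le Ch^{1/8}$.

Take a finite $h$-net $\cT_h$ of $\cT$ and a finite $\delta$-net $K_\delta$ of
$K$. If $|\tau-\sigma|\le h'$ and $|z-z'|\le\delta$, then
\[
 |\widehat\cL_n^\tau(z)-\widehat\cL_n^\sigma(z')|
 \le3\osc_h(\omega_{n,\delta})
   +3\max_{\tau'\in\cT_h}\omega_{n,\delta}(\tau')
   +\max_{z_0\in K_\delta}\osc_{h'}\bigl(\widehat\cL_n^{\,\cdot}(z_0)\bigr).
\]
We make the three terms small in probability, uniformly in large $n$, by choosing
first $h$, then $\delta$, and then $h'$. For the second term we use
\eqref{eq:static}. Since \eqref{eq:static} also gives tightness at one point, the
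fields are tight in $C(\cT\times K)$. Exhausting the parameter space gives local
uniform tightness, and all limits are continuous.

The marginals are identified by \eqref{eq:static}. The covariance of the
environment is unchanged by translation and reflection of dynamical time. These
symmetries pass to $\widehat\cL_n$, and hence to its limits.
\end{proof}

\subsection{The increment bounds}

\begin{proof}[Proof of \eqref{eq:increment}, assuming Theorem~\ref{thm:overlap}]
By stationarity we may take $\tau=0$. The corresponding increment before the
limit is $X_n=n^{-1/3}(T^{hn^{-1/3}}-T^0)$. Lemma~\ref{lem:ou}(ii) gives
\[
 \EE X_n^2=2\int_0^he^{-an^{-1/3}}\,\frac{\EE O_n(an^{-1/3})}{n}\,da\le2h.
\]
By Fatou's lemma and Theorem~\ref{thm:overlap},
$\liminf_n\EE X_n^2\ge2h(1-Ch^{1/60})$. The fourth moments of $X_n$ are bounded
by \eqref{eq:fourth}, so the second moments converge along the chosen subsequence
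to that of the limit.
\end{proof}

\section{Stability of geodesic increments}\label{sec:stability}

In this section we prove the following bound. It involves only the number of rows
observed and the number of rows updated, and not $n$.

\begin{proposition}[Stability of increments]\label{prop:stability}
For all $n\ge1$, $t\ge0$ and $S,J\subset\{0,\ldots,n\}$,
\[
 \EE\bigl|\len_S(\Gamma)-\len_S(\Gamma^J)\bigr|\le C\,|S|^{1/2}\,(t|J|)^{1/4}.
\]
\end{proposition}

\subsection{Inputs from random matrix theory}

Let $G$ be an $L\times L$ GUE matrix, with density proportional to
$e^{-\tr G^2/2}$, and put $\chi_L=L^{1/6}(\lambda_{\max}(G)-2\sqrt L)$. Since
$\chi_L$ is an $L^{1/6}$-Lipschitz function of $G$, Gaussian concentration gives
\begin{equation}\label{eq:concentration}
 \log\EE e^{x(\chi_L-\EE\chi_L)}\le x^2L^{1/3}/2,\qquad x\in\RR.
\end{equation}

\begin{lemma}[GUE facts]\label{lem:gue}
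\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item For $s\ge0$,
\[
 \bigl(T_{(0,1)}^{(s,L),0},B_1(s),\ldots,B_L(s)\bigr)
 \eqd\sqrt s\,\bigl(\lambda_{\max}(G),G_{11},\ldots,G_{LL}\bigr).
\]
\item We have $\sup_L\EE e^{|\chi_L|}<\infty$ and $\lim_{L\to\infty}\EE\chi_L<0$.
\end{enumerate}
\end{lemma}

\begin{proof}[Sources]
The identity for the first coordinate in (i) is due to \cite{Bar01,GTW01}. The
joint identity is contained in \cite[Theorem 1]{BH15}, and is displayed for $s=1$
in the proof of the first corollary there.

For (ii), \cite[Theorem 1]{LR10} gives $\PP(|\chi_L|\ge x)\le Ce^{-cx^{3/2}}$ for
$0<x\le2L^{2/3}$, and Gaussian concentration extends this to larger $x$. By
\cite{TW94}, $\chi_L$ converges in law to the GUE Tracy--Widom distribution, whose
mean is negative \cite[Lemma A.4]{BGHH22}.
\end{proof}

\subsection{The response to a drift}

Fix $S\subset\{0,\ldots,n\}$. Adding a drift $\eta$ to the rows in $S$ changes the
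passage value to
\[
 f(\eta)=\max_{\pi:\mathbf 0\to\mathbf n}\bigl(\wgt^0(\pi)+\eta\len_S(\pi)\bigr).
\]
By the Cameron--Martin theorem, the maximiser $\gamma_\eta$ is almost surely
unique for each $\eta$. Hence $\frac{d}{d\eta}\EE f(\eta)=\EE\len_S(\gamma_\eta)$,
and $|\nabla_Jf(\eta)|^2=\len_J(\gamma_\eta)$.

\begin{lemma}[Response to a drift]\label{lem:drift}
There is an absolute constant $\eta_0>0$ such that, for $|\eta|\le\eta_0$ and
every $J\subset\{0,\ldots,n\}$,
\[
 \Bigl|\EE\len_S(\gamma_\eta)-\frac nN|S|\Bigr|\le C|\eta||S|,
 \qquad \EE\len_J(\gamma_\eta)\le2|J|.
\]
\end{lemma}

\begin{proof}
Let $H$ be $\sqrt n$ times an $N\times N$ GUE matrix, indexed by
$\{0,\ldots,n\}$. For $b\in\RR^N$, tilt the two sides of Lemma~\ref{lem:gue}(i) by
$\exp\sum_mb_mB_m(n)$ and $\exp\sum_mb_mH_{mm}$. This shows that the passage value
with row drifts $b$ has the law of $\lambda_{\max}(H+n\diag(b))$. Let $P$ be the
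coordinate projection onto $S$, let $A=H+n\eta P$, and let $u$ be a unit
eigenvector for the top eigenvalue $\lambda$ of $A$. Differentiating the two means
in $b_m$ at $b=\eta\mathbf 1_S$ gives
\begin{equation}\label{eq:eigenvector}
 \EE\len_{\{m\}}(\gamma_\eta)=n\,\EE|u_m|^2.
\end{equation}
By permutation symmetry, $\EE|u_m|^2$ is constant on $S$ and constant on its
complement. This settles the case where $p:=\min(|S|,N-|S|)$ is zero, so assume
$p\ge1$.

We now use a Ward identity, the infinitesimal form of unitary invariance. Put
$\Pi=uu^*$. The law of $A$ has density proportional to
$e^{-\tr A^2/2n}e^{\eta\tr PA}$, and only the second factor changes under unitary
conjugation. For skew-Hermitian $X$, substitute $e^{sX}Ae^{-sX}$ for $A$ in the
integral defining $\EE\Pi$, and differentiate at $s=0$. We get
\[
 \EE\bigl[\,[X,\Pi]+\eta\tr\bigl(P[X,A]\bigr)\Pi\,\bigr]=0.
\]
This is complex-linear in $X$, so it holds for every matrix $X$. Take the matrix
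unit $X=E_{ij}$ with $i\in S$ and $j\notin S$. The $(i,j)$ entry reads
\[
 \EE\bigl[|u_i|^2-|u_j|^2\bigr]=\eta\,\EE\bigl[\bar u_jA_{ji}u_i\bigr].
\]
Write $Q=1-P$ and $q=|Pu|^2$. Summing over $i\in S$ and $j\notin S$ yields
\begin{equation}\label{eq:ward}
 N\,\EE q-|S|=\eta\,\EE\langle Qu,APu\rangle.
\end{equation}

Since $Au=\lambda u$, we have
\[
 \langle Qu,APu\rangle=\lambda q-\langle Pu,APu\rangle
 =\lambda(1-q)-\langle Qu,AQu\rangle,
\]
and so $|\langle Qu,APu\rangle|\le2\|A\|\min(q,1-q)$. For $|\eta|\le1$ we have
$\|A\|\le4N+(\|H\|-3N)_+$. The last term has bounded mean, by
Lemma~\ref{lem:gue}(ii) applied to $\pm H$. Put $\delta=\bigl|N\EE q-|S|\bigr|$.
Then $N\EE\min(q,1-q)\le p+\delta$, and \eqref{eq:ward} gives
\[
 \delta\le8|\eta|(p+\delta)+C|\eta|.
\]
For $\eta_0$ small, it follows that $\delta\le C|\eta|p\le p$. By
\eqref{eq:eigenvector}, the first of these inequalities is the first claim. The
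second gives $N\EE q\le2|S|$ and $N\EE(1-q)\le2(N-|S|)$. Hence
$N\EE|u_m|^2\le2$ for every $m$, which proves the second claim.
\end{proof}

\subsection{The convexity argument}

\begin{proof}[Proof of Proposition~\ref{prop:stability}]
We may assume that $t|J||S|>0$. Write $s=\len_S(\Gamma)$ and
$\tilde s=\len_S(\Gamma^J)$, and let $\tilde f$ be the function $f$ computed in the
environment $B^J$. Let $0<\eta\le\eta_0$. Using $\Gamma$ and $\Gamma^J$ as trial
paths gives $\eta s\le f(\eta)-f(0)$ and
$-\eta\tilde s\le\tilde f(-\eta)-\tilde f(0)$. Therefore
\[
 \eta(s-\tilde s)\le\bigl(f(\eta)+f(-\eta)-2f(0)\bigr)
   +|\tilde f(-\eta)-f(-\eta)|+|\tilde f(0)-f(0)|.
\]
The first term on the right is nonnegative by convexity. By
Lemma~\ref{lem:drift}, its mean is
\[
 \int_0^\eta\bigl(\EE\len_S(\gamma_x)-\EE\len_S(\gamma_{-x})\bigr)\,dx
 \le C\eta^2|S|.
\]
Each of the other two terms has mean at most $C\sqrt{t|J|}$, by
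Lemma~\ref{lem:ou}(i) and the second bound in Lemma~\ref{lem:drift}. Since
$\EE s=\EE\tilde s$, we conclude that
\[
 \EE|s-\tilde s|=2\EE(s-\tilde s)_+\le C\eta|S|+C\eta^{-1}\sqrt{t|J|}.
\]
This bound also holds for $\eta>\eta_0$, because $\EE s=\EE\tilde s\le|S|$. Take
$\eta=(t|J|)^{1/4}|S|^{-1/2}$.
\end{proof}

\section{Proof of the overlap theorem}\label{sec:assembly}

From now on $a\in(0,1]$ is fixed and $t=an^{-1/3}$. Recall that
$\tau_\ell=a(\ell/n)^{1/3}$.

\subsection{The meeting and regularity inputs}

For a block $I\subset\{0,\ldots,n\}$, define
\[
 \varepsilon(I)=\max\Bigl\{\PP\bigl(\Gamma_I\cap\Gamma^J_I=\varnothing\bigr):
     J\subset\{0,\ldots,n\}\setminus I,\ |J|\le3|I|\Bigr\}.
\]
The following two results are proved in Section~\ref{sec:meeting}.

\begin{proposition}[Meeting in a buffer]\label{prop:meeting}
If $n$ is large enough in terms of $a$, then for every integer
$\ell\in[n^{1/10},n]$,
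\[
 \sum_{|I|=\ell}\varepsilon(I)\le Cn\,\tau_\ell^{1/15},
\]
where the sum runs over all blocks of $\ell$ rows in $\{0,\ldots,n\}$.
\end{proposition}

\begin{lemma}[Regularity on average]\label{lem:regularity}
There is an absolute integer $L_0$ with the following property. If $\ell\ge L_0$
is an integer and $\{0,\ldots,n\}$ is partitioned into blocks $I_1,\ldots,I_k$ of
at most $\ell$ rows each, then
\[
 \sum_{j=1}^k\EE\bigl|\W(\Gamma_{I_j})\bigr|\le Ck\ell^{1/3},
 \qquad
 \sum_{j=1}^k\EE\bigl|\len_{I_j}(\Gamma)-|I_j|\bigr|\le Ck\ell^{2/3}.
\]
\end{lemma}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:overlap}, assuming
Proposition~\ref{prop:meeting} and Lemma~\ref{lem:regularity}]
Put
\[
 e_m=\EE\bigl[1\wedge|\Gamma^0(m)-\Gamma^t(m)|\bigr],\qquad
 e_m(J)=\EE\bigl[1\wedge|\Gamma(m)-\Gamma^J(m)|\bigr].
\]

\smallskip
\noindent\textbf{Step 1. Updating one block at a time.}
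Let $\cJ$ be a partition of $\{0,\ldots,n\}$. Pass from $B^0$ to $B^t$ by updating
its parts one after another. The rows are independent and stationary, so the
environments just before and just after the update of $J$ have the joint law of
$(B,B^J)$. The triangle inequality gives
\begin{equation}\label{eq:telescope}
 e_m\le\sum_{J\in\cJ}e_m(J).
\end{equation}

Suppose that $\Gamma$ and $\Gamma^J$ share a point on a row $i$ lying below all of
$J$. Up to that point they are geodesics with the same endpoints in the same
environment. By the uniqueness of $\Gamma$, they coincide up to that point, so
$\Gamma(m)=\Gamma^J(m)$ for all $m<i$. In the same way, a shared point on a row
$i$ above all of $J$ forces $\Gamma(m)=\Gamma^J(m)$ for all $m\ge i$.

\smallskip
\noindent\textbf{Step 2. Summing over scales.}
Let $\ell_0=\lceil n^{1/10}\rceil$ and $\ell_k=2^k\ell_0$. Fix a row
$m\ge2\ell_0$. We use the partition formed by the following sets of integers,
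intersected with $\{0,\ldots,n\}$, and attach a buffer to each nonempty part:
\[
 \begin{aligned}
 J_k^+&=(m+\ell_k,\,m+2\ell_k], &\qquad I_k^+&=(m,\,m+\ell_k] &&(k\ge0),\\
 J_k^-&=[m-2\ell_k,\,m-\ell_k), & I_k^-&=[m-\ell_k,\,m) &&(k\ge0),\\
 J_*&=[m-\ell_0,\,m+\ell_0], & I_*&=[m-2\ell_0,\,m-\ell_0).
 \end{aligned}
\]
The buffer of a nonempty part lies in $\{0,\ldots,n\}$, has at most $n$ rows, and
is disjoint from that part. By Step 1,
\[
 e_m(J_k^\pm)\le\varepsilon(I_k^\pm).
\]
If $\Gamma$ and $\Gamma^{J_*}$ meet in $I_*$, then they agree at $m-2\ell_0-1$.
Their difference at $m$ then equals $\len_S(\Gamma)-\len_S(\Gamma^{J_*})$, where
$S=\{m-2\ell_0,\ldots,m\}$. By Proposition~\ref{prop:stability},
\[
 e_m(J_*)\le\varepsilon(I_*)+C\ell_0^{3/4}t^{1/4}
 \le\varepsilon(I_*)+Cn^{-1/120}.
\]
For each type of buffer, different rows $m$ give different blocks. We sum
\eqref{eq:telescope} over $m$, use $e_m\le1$ for $m<2\ell_0$, and apply
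Proposition~\ref{prop:meeting}:
\begin{equation}\label{eq:departures}
 \frac1n\sum_{m=0}^ne_m
 \le C\sum_{k:\,\ell_k\le n}a^{1/15}(\ell_k/n)^{1/45}+o(1)
 \le Ca^{1/15}+o(1).
\end{equation}

\smallskip
\noindent\textbf{Step 3. Conversion to overlap.}
Write $L_m=\len_{\{m\}}(\Gamma)$ and $d_m=|\Gamma^0(m)-\Gamma^t(m)|$, so that
$d_{-1}=0$. For any integer $r\ge L_0$, the length of
$\Gamma^0\setminus\Gamma^t$ on row $m$ is at most
\[
 L_m\wedge(d_{m-1}+d_m)\le(L_m-r)_++r(1\wedge d_{m-1})+r(1\wedge d_m).
\]
Cut $\{0,\ldots,n\}$ into $\lceil N/r\rceil$ blocks of at most $r$ rows. In each
such block $I$,
\[
 \sum_{m\in I}(L_m-r)_+\le(\len_I(\Gamma)-r)_+\le\bigl|\len_I(\Gamma)-|I|\bigr|.
\]
Lemma~\ref{lem:regularity} and \eqref{eq:departures} now give
\[
 \limsup_{n\to\infty}\frac{n-\EE O_n(t)}{n}\le Cr^{-1/3}+Cra^{1/15}.
\]
The choice $r=L_0+\lceil a^{-1/20}\rceil$ finishes the proof.
\end{proof}

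\section{Rarity of disjoint crossings}\label{sec:meeting}

We still have to prove Lemma~\ref{lem:regularity} and
Proposition~\ref{prop:meeting}. Both use one exponential moment bound, which we
derive first.

\subsection{Crossings between deterministic intervals}

For a block $I$ and closed intervals $U,V$, let $X_I(U,V)$ be the largest centred
weight of a crossing of $I$ that starts in $U$ and ends in $V$. It equals
$-\infty$ if there is no such crossing. Variables associated with disjoint blocks
are independent. Put
\[
 d_I(U,V)=\bigl|\max V-\min U-|I|\bigr|.
\]

\begin{lemma}[Interval-to-interval weights]\label{lem:intervals}
There are absolute constants $\theta,c_1,C_1>0$ and $L_0\in\mathbb N$ such that
the following holds. Let $I$ be a block, let $R\ge L_0$ be an integer, and let
$U,V$ have length $R^{2/3}$. Then, with $K=|I|+2R$,
\[
 \EE\exp\Bigl\{\frac{\theta X_I(U,V)}{K^{1/3}}\Bigr\}
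 \le\exp\Bigl\{C_1\Bigl(\frac RK\Bigr)^{1/3}-c_1
        -c_1\frac{d_I(U,V)}{K^{2/3}}\Bigr\}.
\]
\end{lemma}

\begin{proof}
\textbf{Step 1. Fixed endpoints.}
Let $Z_L(s)$ be the largest centred weight of a crossing of $L$ rows between two
fixed points at horizontal distance $s\ge0$. Put $\sigma=\sqrt{s/L}$ and
$y=L^{2/3}(\sigma-1)^2$. By Lemma~\ref{lem:gue}(i),
\[
 L^{-1/3}Z_L(s)\eqd\sigma\chi_L-y.
\]
If $|s-L|\le L^{2/3}$, then $\sigma\le2$ and $y\le1$. So
Lemma~\ref{lem:gue}(ii) gives
\begin{equation}\label{eq:meanlower}
 \EE Z_L(s)\ge-CL^{1/3}\qquad\text{whenever }|s-L|\le L^{2/3}.
\end{equation}

By Lemma~\ref{lem:gue}(ii) and the inequality $e^x\le1+x+x^2e^{|x|}$, we can fix
$\theta\in(0,1/4]$ and $L_0$ such that $\EE\chi_L\le0$ and
$\EE e^{2\theta\chi_L}\le e^{-2c}$ for all $L\ge L_0$. For such $L$,
\[
 \log\EE e^{\theta(\sigma\chi_L-y)}\le
 \begin{cases}
  -c\sigma-\theta y,&\sigma\le2,\\
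  \theta^2\sigma^2L^{1/3}/2-\theta y\le-\theta y/2,&\sigma>2.
 \end{cases}
\]
The first line is Jensen's inequality. The second uses \eqref{eq:concentration}
and $\sigma^2\le4(\sigma-1)^2$. Either $\sigma\in[1/2,2]$ or $y\ge1/4$, so in
every case the bound is at most $-c(1+y)$, after decreasing $c$. Also
$|s-L|/L^{2/3}\le y+2\sqrt y\le1+2y$. Thus
\begin{equation}\label{eq:pointmgf}
 \log\EE\exp\Bigl\{\frac{\theta Z_L(s)}{L^{1/3}}\Bigr\}
 \le-c_1-c_1\frac{|s-L|}{L^{2/3}},\qquad L\ge L_0,\ s\ge0.
\end{equation}

\smallskip
\noindent\textbf{Step 2. Extension to fixed endpoints.}
Let $s=\max V-\min U$. We may assume $s\ge0$, since otherwise there is no
crossing. Enlarge $I$ by $R$ rows at each end. Let $Z$ be the largest centred
weight of a crossing of the enlarged block from $\min U-R$ to $\max V+R$, so that
$Z\eqd Z_K(s+2R)$.

Fix $x\in U$ and $x'\in V$ with $x\le x'$. We bound $Z$ from below by forcing the
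crossing to enter $I$ at $x$ and to leave it at $x'$. The two added pieces have
$R$ rows and horizontal length in $[R,R+R^{2/3}]$. They are independent of the
$\sigma$-field $\mathcal F_I$ generated by the rows in $I$, and
\eqref{eq:meanlower} applies to both. Taking conditional expectations, and then
the supremum over a countable dense set of pairs $(x,x')$, we obtain
\[
 X_I(U,V)\le\EE[Z\mid\mathcal F_I]+CR^{1/3}.
\]
The lemma follows from the conditional Jensen inequality and \eqref{eq:pointmgf},
because $|s+2R-K|=d_I(U,V)$.
\end{proof}

\subsection{Proof of the regularity lemma}

The argument is a Peierls-type sum over coarse-grained paths.

\begin{proof}[Proof of Lemma~\ref{lem:regularity}]
List the blocks in increasing order, and tile $\RR$ by closed intervals of length
$\ell^{2/3}$. Let $\varphi(x)=2x+|x|=\max(x,3x)$, which is increasing, and put
$\mu=\theta/(3(3\ell)^{1/3})$. Apply Lemma~\ref{lem:intervals} to $I_j$ with
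$R=\ell$, so that $K\in[2\ell,3\ell]$. Both $\mu$ and $3\mu$ lie between
$\theta/(4K^{1/3})$ and $\theta/K^{1/3}$. By Jensen's inequality there is
$c_2>0$ such that, for all tiles $U,V$,
\[
 \EE e^{\mu\varphi(X_{I_j}(U,V))}
 \le\EE e^{\mu X_{I_j}(U,V)}+\EE e^{3\mu X_{I_j}(U,V)}
 \le Ce^{-2c_2d_{I_j}(U,V)/\ell^{2/3}}.
\]
Define
\[
 \Xi_j(U,V)=\mu\varphi\bigl(X_{I_j}(U,V)\bigr)
   +c_2\bigl(2+d_{I_j}(U,V)/\ell^{2/3}\bigr).
\]
Summing a geometric series gives $\sum_V\EE e^{\Xi_j(U,V)}\le C$ for every tile
$U$.

Write $Y_j=\W(\Gamma_{I_j})$ and
$D_j=\bigl|\len_{I_j}(\Gamma)-|I_j|\bigr|/\ell^{2/3}$. If $\Gamma_{I_j}$ starts
in $U$ and ends in $V$, then $\mu\varphi(Y_j)+c_2D_j\le\Xi_j(U,V)$. Let $U_0$ be
a tile containing $0$. By the independence of the blocks,
\[
 \EE\exp\sum_{j=1}^k\bigl(\mu\varphi(Y_j)+c_2D_j\bigr)
 \le\sum_{U_1,\ldots,U_k}\ \prod_{j=1}^k\EE e^{\Xi_j(U_{j-1},U_j)}\le C^k.
\]
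Since $\sum_jY_j=\W(\Gamma)$, Jensen's inequality yields
\[
 \sum_{j=1}^k\bigl(\mu\,\EE|Y_j|+c_2\,\EE D_j\bigr)\le Ck-2\mu\,\EE\W(\Gamma).
\]
Finally, $\W(\Gamma)\eqd Z_N(n)$ and $N\le k\ell$. So \eqref{eq:meanlower} gives
$-2\mu\,\EE\W(\Gamma)\le Ck^{1/3}\le Ck$, and both bounds follow.
\end{proof}

\subsection{Crossings parallel to the geodesic}

Fix an absolute integer $D\ge1$ with $C_1(D+2)^{-1/3}\le c_1/2$, and put
$\kappa=c_1/(4\theta)$.

\begin{lemma}[Parallel crossings have low weight]\label{lem:parallel}
Let $M\ge1$ and $R\ge L_0$ be integers, and let $b\in\RR$. Put $m_j=m_0+jDR$, and
suppose that the block $I=\{m_0+1,\ldots,m_M\}$ lies in $\{0,\ldots,n\}$. For a
staircase $\gamma$ from $\mathbf 0$ to $\mathbf n$, let $\cE_\gamma$ be the event
that some crossing $\pi$ of $I$ satisfies
\begin{equation}\label{eq:parallel}
 \pi\cap\gamma=\varnothing,\qquad
 \max_{0\le j\le M}|\pi(m_j)-\gamma(m_j)-b|<\tfrac12R^{2/3},\qquad
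 \W(\pi)>-\kappa MR^{1/3}.
\end{equation}
Then $\PP(\cE_\Gamma)\le e^{-c_1M/4}$.
\end{lemma}

\begin{proof}
\textbf{Step 1. A deterministic staircase.}
Fix $\gamma$, and let $U_j$ be the closed interval of length $R^{2/3}$ centred at
$\gamma(m_j)+b$. On $\cE_\gamma$, the $M$ independent variables
$X_j=X_{\{m_{j-1}+1,\ldots,m_j\}}(U_{j-1},U_j)$ have sum greater than
$-\kappa MR^{1/3}$. Lemma~\ref{lem:intervals}, with $K=(D+2)R$, gives
$\EE e^{\theta X_j/K^{1/3}}\le e^{-c_1/2}$. By Markov's inequality,
\begin{equation}\label{eq:deterministic}
 \PP(\cE_\gamma)\le e^{\theta\kappa M-c_1M/2}=e^{-c_1M/4}.
\end{equation}

\smallskip
\noindent\textbf{Step 2. The geodesic.}
Say that a staircase has \emph{level $q$} if its coordinates lie in $2^{-q}\ZZ$.
Let $\Gamma^{(q)}$ be the heaviest level-$q$ staircase from $\mathbf 0$ to
$\mathbf n$; it is almost surely unique. Let $\cE^q_\gamma\subset\cE_\gamma$ be
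the event that \eqref{eq:parallel} holds for some $\pi$ of level $q$.

Fix $\gamma$ of level $q$. The events $\{\Gamma^{(q)}=\gamma\}$ and
$\cE^q_\gamma$ depend on finitely many independent variables, namely Brownian
increments over dyadic cells of length $2^{-q}$. Condition on the increments over
the cells used by $\gamma$. The first event is decreasing in the remaining
increments. The second is increasing in them, and does not depend on the
conditioned increments because $\pi\cap\gamma=\varnothing$. Harris' inequality
\cite{Har60} says that, under a product measure, an increasing and a decreasing
event are negatively correlated. Hence
\[
 \PP\bigl(\Gamma^{(q)}=\gamma,\ \cE^q_\gamma\bigr)
 \le\PP\bigl(\Gamma^{(q)}=\gamma\bigr)\,\PP(\cE^q_\gamma).
\]
Summing over $\gamma$ and using \eqref{eq:deterministic}, we get
$\PP(\cE^q_{\Gamma^{(q)}})\le e^{-c_1M/4}$.

Weights are continuous in the coordinates and $\Gamma$ is the unique maximiser,
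so $\Gamma^{(q)}\to\Gamma$ almost surely. The conditions \eqref{eq:parallel} are
open in $(\gamma,\pi)$. On $\cE_\Gamma$, rounding the coordinates of a suitable
$\pi$ down to level $q$ therefore shows that $\cE^q_{\Gamma^{(q)}}$ occurs for all
large $q$. Fatou's lemma completes the proof.
\end{proof}

\subsection{Proof of the meeting estimate}

\begin{proof}[Proof of Proposition~\ref{prop:meeting}]
Write $\tau=\tau_\ell$, so that $an^{-3/10}\le\tau\le1$. Set
\[
 M=\lceil\tau^{-1/10}\rceil,\qquad R=\lfloor\ell/(DM)\rfloor,\qquad
 w=R^{2/3},\qquad \ell'=MDR.
\]
Since $M\le2a^{-1/10}n^{3/100}$ and $\ell\ge n^{1/10}$, we have $R\ge L_0$ once
$n$ is large in terms of $a$. Then $R\ge\ell/(2DM)$ and $L_0\le\ell'\le\ell$.

Let $I=\{m_0+1,\ldots,m_0+\ell\}$, and let $J$ be as in the definition of
$\varepsilon(I)$. Let $I'$ consist of the lowest $\ell'$ rows of $I$, and put
$m_j=m_0+jDR$.

\smallskip
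\noindent\textbf{Step 1. The geodesics are almost parallel.}
Let $\Delta(m)=\Gamma^J(m)-\Gamma(m)$. Apply Proposition~\ref{prop:stability} with
$S=\{m_0+1,\ldots,m_j\}$ for $1\le j\le M$, and with $S=\{0,\ldots,m_0\}$. Since
$\ell^{1/2}(t\ell)^{1/4}=\tau^{1/4}\ell^{2/3}\le C\tau^{1/4}M^{2/3}w$, we get
\[
 \EE|\Delta(m_j)-\Delta(m_0)|\le C\tau^{1/4}M^{2/3}w,\qquad
 \EE|\Delta(m_0)|\le C\tau^{1/4}M^{2/3}w\sqrt{n/\ell}.
\]
By Markov's inequality and a union bound, outside an event of probability at most
$CM^{5/3}\tau^{1/4}\le C\tau^{1/12}$ we have
\[
 \max_{j\le M}|\Delta(m_j)-\Delta(m_0)|<w/4
 \qquad\text{and}\qquad|\Delta(m_0)|\le w\sqrt{n/\ell}.
\]
In that case, let $b$ be a point of $(w/2)\ZZ$ nearest to $\Delta(m_0)$. Then
$|\Delta(m_j)-b|<w/2$ for $0\le j\le M$. Moreover, $b$ lies in a deterministic set
with at most $4\sqrt{n/\ell}+2\le6\tau^{-3/2}$ elements.

\smallskip
\noindent\textbf{Step 2. Disjointness forces low weight.}
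Suppose in addition that $\Gamma_I\cap\Gamma^J_I=\varnothing$. Then the crossing
$\pi=\Gamma^J_{I'}$ satisfies the first two conditions in \eqref{eq:parallel},
with $\gamma=\Gamma$. We apply Lemma~\ref{lem:parallel} to $I'$ and each possible
$b$. Outside a further event of probability at most $6\tau^{-3/2}e^{-c_1M/4}$,
the third condition must fail, that is,
\[
 \W(\Gamma^J_{I'})\le-\kappa MR^{1/3}\le-cM^{2/3}\ell^{1/3}.
\]
The environments $B$ and $B^J$ agree on $I'$, so $\W(\Gamma^J_{I'})$ can be
computed in $B^J$. It therefore has the same law as $\W(\Gamma_{I'})$. By Markov's
inequality,
\begin{equation}\label{eq:oneblock}
 \varepsilon(I)\le C\tau^{1/12}+6\tau^{-3/2}e^{-c_1M/4}
   +C\,\frac{\EE|\W(\Gamma_{I'})|}{M^{2/3}\ell^{1/3}}
 \le C\tau^{1/15}\Bigl(1+\frac{\EE|\W(\Gamma_{I'})|}{\ell^{1/3}}\Bigr).
\end{equation}

\smallskip
\noindent\textbf{Step 3. Summing over blocks.}
For each residue class modulo $\ell'$, cut $\{0,\ldots,n\}$ after the rows in that
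class. This gives $\ell'$ partitions, each into at most $3N/\ell'$ blocks of at
most $\ell'$ rows. Every block of exactly $\ell'$ rows appears in one of them, and
the map $I\mapsto I'$ is injective. Lemma~\ref{lem:regularity} therefore gives
\[
 \sum_{|I|=\ell}\EE|\W(\Gamma_{I'})|\le Cn\ell^{1/3}.
\]
Summing \eqref{eq:oneblock} over $I$ proves the proposition. This completes the
proofs of Theorems~\ref{thm:overlap} and~\ref{thm:dynamics}.
\end{proof}

\appendix
\section{Auxiliary results}\label{app:inputs}

We have used textbook Gaussian analysis, Kolmogorov's continuity estimate and
Harris' inequality. The table lists every other result that is taken from the
literature. No result of \cite{Bha25,Bha26a,Bha26b,GH23,GH24} is assumed.

\begin{center}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}p{.42\textwidth}p{.27\textwidth}p{.24\textwidth}@{}}
\toprule
Result & Source & Stated in\\
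\midrule
Uniqueness of the geodesic between fixed endpoints & \cite{Ham19}
 & Section~\ref{sec:model}\\
Static convergence to the directed landscape (needed only for
Theorem~\ref{thm:dynamics}) & \cite{DOV22} & \eqref{eq:static}\\
Joint law of the passage value and the row increments
 & \cite{Bar01,GTW01,BH15} & Lemma~\ref{lem:gue}(i)\\
Tails and limiting mean of the top GUE eigenvalue
 & \cite{TW94,LR10,BGHH22} & Lemma~\ref{lem:gue}(ii)\\
\bottomrule
\end{tabular}
\end{center}

\end{document}
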